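\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A lower bound for the number of phylogenetic trees displayed by an arbitrary phylogenetic network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cN$ be a rooted phylogenetic network, and suppose that $m$ reticulations are needed to display all of the trees that $\cN$ displays. We show that $\cN$ displays at least $F_{m+2}$ trees, where $F_j$ is the $j$-th Fibonacci number. The network need not belong to any special class. The bound is sharp for $m\le 4$, and its growth rate $1.618\ldots$ cannot be raised to $1.679$. For tree-child networks, the sharp bound is $2^m$. Consequently, every network that displays two trees with hybridisation number $h$ displays a number of trees exponential in $h$, and the minimum over all tree-child networks is exactly $2^h$. As an application, the trees displayed by an arbitrary network can be listed in time quasi-polynomial in the sizes of the input and the output. Under the Exponential Time Hypothesis, they cannot be listed in time polynomial in these sizes.
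\end{abstract}

\section{Introduction}

Hybridisation, recombination, and lateral gene transfer allow different parts of a genome to have different histories. A rooted phylogenetic network records these histories in a single graph. Choosing one parent at each reticulation traces out a rooted phylogenetic tree, and the trees arising in this way, the displayed trees, are the gene trees that the network can explain. Their number measures how much the network claims. It matters in reconstruction, because a network built to display a few given trees usually displays others for which there is no evidence. The sets of trees that can be displayed without any extra trees have been studied for level-$1$ networks~\cite{DLS} and for normal networks~\cite{BLS}.

A binary network with $k$ reticulations displays at most $2^k$ trees, and normal networks attain this value~\cite{ISS,Wil}. Upper bounds in terms of the number of leaves are known for tree-child networks~\cite{MS} and reticulation-visible networks~\cite{PV1}. Computing the exact number is \#P-hard~\cite{LSS}, and has recently been shown to remain so for tree-child networks~\cite{Mur,PV2}. Less is known about lower bounds. Semple and Wicke~\cite{SW} proved that a binary tree-child network with $k$ reticulations and no underlying $3$-cycles displays at least $2^{k/2}$ trees, improved the bound for odd $k$, and determined the extremal networks. To our knowledge, no comparable result is known outside the class of tree-child networks. In this paper, we give one for all networks.

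Such a result cannot be stated in terms of $k$, even after redundant arcs are removed. For example, a stack of $k$ reticulations above one leaf can move that leaf among $k+1$ positions, in which case every arc is needed but only $k+1$ trees are displayed. We therefore count only the reticulations that the displayed trees require. For a set $\cP$ of rooted binary phylogenetic trees, let $m(\cP)$ be the smallest number of reticulations in a network that displays every tree in $\cP$, where a reticulation may have any number of parents. For two trees, this is the classical hybridisation number~\cite{BGMS}. Let $T(\cN)$ denote the set of trees displayed by a network $\cN$, and write $m(\cN)$ for $m(T(\cN))$. The Fibonacci numbers are indexed so that $F_0=0$ and $F_1=1$. Our main result is the lower bound in the following theorem; the upper bound is elementary.

\begin{theorem}\label{main}
Let $\cN$ be a rooted phylogenetic network with $n\ge 2$ leaves, and let $m=m(\cN)$. Then
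$$F_{m+2}\le |T(\cN)|\le (2n-3)^m.$$
Moreover, for every $k\ge 1$, there is a binary network $\cN$ with $k$ reticulations and $m(\cN)=k$ such that $|T(\cN)|=F_{k+2}$ if $k\le 4$, and $|T(\cN)|\le 63^{k/8}$ if $k$ is a multiple of $8$.
\end{theorem}

Since $F_{m+2}\ge \big(\frac{1+\sqrt5}{2}\big)^m$, the best possible growth rate lies between $1.618$ and $63^{1/8}<1.679$. We do not determine it exactly. For tree-child networks, we do.

\begin{theorem}\label{treechild}
Let $\cN$ be a tree-child network. Then $|T(\cN)|\ge 2^{m(\cN)}$, and this bound is sharp for every value of $m(\cN)$.
\end{theorem}

Here $3$-cycles are allowed. Neither this bound nor that of~\cite{SW} implies the other. One consequence of Theorem~\ref{treechild} is that a binary tree-child network with $k$ reticulations displays exactly $2^k$ trees unless all of its trees can be displayed with fewer reticulations.

The two theorems show that extra trees cannot be avoided in reconstruction, however many reticulations we are prepared to use. They also give a new interpretation of the hybridisation number.

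\begin{corollary}\label{two}
Let $\cP$ be a non-empty set of rooted binary phylogenetic $X$-trees.
\begin{enumerate}[{\rm (i)}]
\item Every network that displays $\cP$ displays at least $F_{m(\cP)+2}$ trees, and some network that displays $\cP$ displays at most $|\cP|^{m(\cP)}$ trees.
\item If $\cP$ consists of two trees with hybridisation number $h$, then the minimum of $|T(\cN)|$ over all tree-child networks $\cN$ that display $\cP$ is exactly $2^h$.
\end{enumerate}
\end{corollary}

In particular, by~\cite{BS}, computing the minimum in (ii) is NP-hard.

Our last result concerns computation. The direct way to list $T(\cN)$ examines all $2^k$ choices of parents, even when few distinct trees result. A listing algorithm for orchard networks is given in~\cite{Orch}. In general, deciding whether a single tree is displayed is NP-complete~\cite{KNTX}. Nevertheless, Theorem~\ref{main} leads to an algorithm for arbitrary networks whose running time is quasi-polynomial in the sizes of the input and the output.

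\begin{theorem}\label{algorithm}
Let $\cN$ be a rooted phylogenetic network with $s$ vertices and $n\ge 2$ leaves. Let $m=m(\cN)$ and $t=|T(\cN)|$.
\begin{enumerate}[{\rm (i)}]
\item An integer $r$ with $2^{r/2}\le t\le (2n-3)^r$ can be computed in polynomial time. Thus $\log t$ can be approximated within a factor of $O(\log n)$.
\item The set $T(\cN)$ can be listed in time $s^{O(1+m)}$, and hence in time $s^{O(1+\log t)}$.
\item Assuming the Exponential Time Hypothesis, there is no computable function $f$ for which $T(\cN)$ can always be listed in time $f(m)\,s^{o(m)}$, or in time $f(t)\,s^{o(\log t/\log\log t)}$.
\end{enumerate}
\end{theorem}

Section~\ref{prelim} contains the definitions, and Section~\ref{lemmas} contains the lemmas on which all three theorems rest. Theorems~\ref{main}, \ref{treechild}, and~\ref{algorithm} are proved in Sections~\ref{proof1}, \ref{proof2}, and~\ref{proof3}, respectively.

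\section{Preliminaries}\label{prelim}

Throughout, $X$ is a non-empty finite set and all paths are directed. Each vertex is an ancestor and a descendant of itself. A vertex is a {\em lowest} vertex with a given property if it has the property and none of its proper descendants does.

\paragraph*{Phylogenetic networks.}
It is convenient to use a definition that is closed under deleting leaves. A {\em (rooted phylogenetic) network on $X$} is a finite acyclic directed graph $\cN$ without parallel arcs such that
\begin{enumerate}[(i)]
\item exactly one vertex, the {\em root}, has in-degree zero,
\item the vertices of out-degree zero, the {\em leaves}, are the elements of $X$, and
\item every vertex has out-degree at most two.
\end{enumerate}
A {\em reticulation} is a vertex of in-degree at least two. The network is {\em binary} if it is a single vertex, or if the root has out-degree two, the leaves have in-degree one, and all other vertices have total degree three. It is {\em tree-child} if every non-leaf vertex has a child of in-degree one~\cite{CRV}.

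For a vertex $u$, let $C(u)$ be the set of leaves that are descendants of $u$. For a proper subset $Z$ of $X$, let $\cN-Z$ be the subgraph induced by the ancestors of the leaves in $X-Z$. This is a network on $X-Z$, and its vertices have the same in-degrees as in $\cN$. We write $\cN-z$ for $\cN-\{z\}$.

\paragraph*{Phylogenetic trees.}
A {\em (rooted binary phylogenetic) $X$-tree} is a binary network on $X$ without reticulations. Trees are considered up to isomorphisms that fix the leaves. The sets $C(u)$ are the {\em clusters} of a tree, and a cluster of size two is a {\em cherry}. The restriction of a tree $\cT$ to a non-empty subset $Y$ of $X$ is denoted by $\cT|Y$, and $\cP|Y=\{\cT|Y:\cT\in\cP\}$. A {\em common cherry} of a set $\cP$ of trees is a cherry of every tree in $\cP$. The tree on $\{x,y,z\}$ with cherry $\{x,y\}$ is the {\em triple} $xy|z$. The {\em caterpillar} $(x_1,\ldots,x_j)$ is the tree whose clusters are the singletons and the sets $\{x_1,\ldots,x_i\}$.

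A new leaf can be inserted into a tree directly above any one of its vertices. We call these places {\em positions}. A tree with $j$ leaves has $2j-1$ positions, and different positions give different trees.

\paragraph*{Displaying.}
Let $Y$ be a non-empty subset of $X$. An {\em embedding on $Y$} is a subgraph $E$ of $\cN$ that is a union of paths from the root to the leaves in $Y$, one for each leaf, and in which every vertex has in-degree at most one. Its vertices of out-degree two are its {\em branch vertices}. Suppressing the vertices of in-degree one and out-degree one, and deleting the root if it has out-degree one, turns $E$ into a $Y$-tree. We say that $E$ is an embedding of this tree, and that $\cN$ {\em displays} it. The set of $X$-trees displayed by $\cN$ is $T(\cN)$.

Let $z\in X-Y$, and let $P$ be a path that ends at $z$ and meets $E$. To {\em attach $z$ along $P$} is to add to $E$ the part of $P$ from its last vertex $w$ in $E$ to $z$. The result is an embedding on $Y\cup\{z\}$. Its tree is obtained by inserting $z$ above the first branch vertex or leaf of $E$ below $w$. Two vertices $w$ and $w'$ give the same position precisely if they are joined by a path of $E$ that contains no branch vertex.

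Attaching leaves one at a time extends every embedding to an embedding on $X$. Hence $\cN$ displays a $Y$-tree if and only if that tree is in $T(\cN)|Y$, and
$$T(\cN-Z)=T(\cN)|(X-Z).$$
If $\cT|Y=\cS$, then $\cT$ is an {\em extension} of $\cS$. Every tree in $T(\cN-Z)$ has an extension in $T(\cN)$, and distinct trees have distinct extensions.

\paragraph*{Domination.}
A vertex $u$ {\em dominates} a vertex $w$ if every path from the root to $w$ contains $u$. Let $D(u)$ be the set of leaves dominated by $u$. In the phylogenetic literature, these are the leaves that make $u$ visible; see~\cite{GDZ} for their use in bottom-up arguments. Domination is transitive. The vertices dominating a leaf all lie on one path, so any two leaves have a unique {\em lowest common dominator}. We often use the following consequence of acyclicity:
\begin{equation}\label{between}
\text{if $u$ dominates $w$, then $u$ dominates every vertex on a path from $u$ to $w$.}
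\end{equation}

\paragraph*{Orderings.}
Let $\cP$ be a non-empty set of $X$-trees. Given an ordering $x_1,\ldots,x_n$ of $X$, put $X_i=\{x_1,\ldots,x_i\}$. For $i\ge 2$, step $i$ is {\em free} if $x_i$ belongs to a common cherry of $\cP|X_i$. The {\em cost} of the ordering is the number of steps $i\ge 2$ that are not free. Step $2$ is always free.

\section{Some lemmas}\label{lemmas}

The first lemma is essentially known. For two trees, it is a form of the agreement-forest characterisation of Baroni et al.~\cite{BGMS}; see also~\cite{LS}. Read backwards, our orderings correspond to the ST-set tree sequences of Kelk et al.~\cite{KSI}. We include a proof for completeness.

\begin{lemma}\label{ordering}
Let $\cP$ be a non-empty set of $X$-trees. Then $m(\cP)$ is the minimum cost of an ordering of $X$. Furthermore, $\cP$ is displayed by a tree-child network with $m(\cP)$ reticulations, each of in-degree $|\cP|$, and this network is binary if $|\cP|=2$.
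\end{lemma}

\begin{proof}
If $|\cP|=1$, then repeatedly removing a leaf of a cherry gives, in reverse, an ordering of cost zero. So assume that $|\cP|\ge 2$.

Given an ordering, we build a network, starting with a single arc from the root to $x_1$. Throughout, the root and the reticulations have out-degree one. If step $i$ is free, with common cherry $\{x_i,x_j\}$, subdivide the arc into $x_j$ and make $x_i$ a child of the new vertex. Otherwise, for each $\cT\in\cP$, choose an embedding of $\cT|X_{i-1}$. The position of $x_i$ lies directly above a branch vertex or leaf of this embedding, and that vertex has in-degree one. Subdivide its incoming arc with a new vertex $w_\cT$. Then add a reticulation whose parents are the $|\cP|$ vertices $w_\cT$ and whose child is $x_i$. Both operations preserve the tree-child property. Finally, delete the root. The resulting network displays $\cP$, has one reticulation for each step that is not free, and is binary if $|\cP|=2$.

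Conversely, let $\cN$ display $\cP$ and have $k$ reticulations. We find an ordering of cost at most $k$ by induction on $k$. As $|\cP|\ge2$, there is a lowest reticulation $w$. Its proper descendants have in-degree one, so all trees in $\cP$ have the same pendant subtree on $C(w)$, and $C(w)\ne X$. The network $\cN-C(w)$ has fewer than $k$ reticulations, so $X-C(w)$ has an ordering of cost at most $k-1$. Append the elements of $C(w)$, using an ordering of cost zero for the pendant subtree. Only the first of the appended steps can fail to be free.
\end{proof}

\begin{lemma}\label{basic}
Let $\cN$ be a network on $X$ with $n\ge 2$ leaves, and let $y\in X$.
\begin{enumerate}[{\rm (i)}]
\item We have $m(\cN-y)\le m(\cN)\le m(\cN-y)+1$.
\item If $y$ belongs to a common cherry of $T(\cN)$, then $m(\cN)=m(\cN-y)$ and $|T(\cN)|=|T(\cN-y)|$.
\item We have $|T(\cN)|\le (2n-3)^{m(\cN)}$.
\end{enumerate}
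\end{lemma}

\begin{proof}
Deleting $y$ from a network creates no reticulations, which gives the first inequality in (i). The rest of (i) and (ii) follow by appending $y$ to a minimum-cost ordering of $X-\{y\}$, noting that a free step leaves the number of trees unchanged. Any other step multiplies the number of trees by at most $2n-3$, which gives (iii).
\end{proof}

The remaining lemmas produce distinct displayed trees.

\begin{lemma}\label{menger}
Let $x$ and $y$ be distinct leaves with lowest common dominator $u$. Then there are paths from $u$ to $x$ and from $u$ to $y$ that share only $u$.
\end{lemma}

\begin{proof}
If not, then, by Menger's theorem, some vertex other than $u$ meets every path from $u$ to $\{x,y\}$. This vertex is a proper descendant of $u$ and dominates both $x$ and $y$, a contradiction.
\end{proof}

\begin{lemma}\label{anchor}
Let $v$ be a lowest vertex of $\cN$ with $|D(v)|\ge 2$. Let $x$ and $y$ be distinct leaves in $D(v)$, and let $Z=C(v)-\{x,y\}$. Then $\{x,y\}$ is a common cherry of $T(\cN-Z)$. Furthermore, every tree in $T(\cN-Z)$ has an embedding whose intersection with the descendants of $v$ consists of paths from $v$ to $x$ and from $v$ to $y$ that share only $v$.
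\end{lemma}

\begin{proof}
Let $E$ be an embedding on $X-Z$. Its paths to $x$ and $y$ contain $v$, and its paths to the other leaves contain no descendant of $v$. Thus $\{x,y\}$ is a cherry of its tree. By the choice of $v$, it is the lowest common dominator of $x$ and $y$. Replace the part of $E$ below $v$ with the paths given by Lemma~\ref{menger}. The result is an embedding of the same tree.
\end{proof}

Call a lowest vertex $p$ with $|C(p)|\ge 2$ a {\em twin vertex}. Such a vertex has two children, each with exactly one descendant leaf, and so $|C(p)|=2$. The next lemma is the source of the Fibonacci recurrence.

\begin{lemma}\label{fibonacci}
Let $p$ be a twin vertex of $\cN$ with $C(p)=\{x,y\}$, and suppose that the lowest common dominator $u$ of $x$ and $y$ dominates a third leaf. Then, after possibly interchanging $x$ and $y$,
$$|T(\cN)|\ge |T(\cN-y)|+|T(\cN-\{x,y\})|.$$
\end{lemma}

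\begin{proof}
Let $Q_x$ and $Q_y$ be paths from $p$ to $x$ and $y$, respectively. Each vertex of these paths other than $p$ has only one descendant leaf. A path from the root to $x$ through $p$ contains $u$ and so, as $|C(u)|\ge 3$, the vertex $u$ is a proper ancestor of $p$. Let $R$ be a path from $u$ to $p$, and let $P_x$ and $P_y$ be the paths given by Lemma~\ref{menger}.

Let $w$ be the last vertex of $R$ on $P_x\cup P_y$. By symmetry, we may assume that $w$ is on $P_x$. The path that follows $P_x$ to $w$, then $R$ to $p$, and then $Q_x$ also meets $P_y$ only in $u$. We may therefore assume that $P_x$ contains $Q_x$.

Let $\cS\in T(\cN-\{x,y\})$, and let $E$ be an embedding of $\cS$. Since $u$ dominates a third leaf, $u$ is in $E$. Since $C(p)=\{x,y\}$, no descendant of $p$ is in $E$. Attach $x$ along $P_x$. This gives an embedding $E'$, containing $Q_x$, of some tree $\cS'\in T(\cN-y)$. We can now attach $y$ to $E'$ in two ways.

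If $y$ is attached along $Q_y$, then $\{x,y\}$ is a cherry of the resulting tree. Suppose instead that $y$ is attached along $P_y$. The vertices added for $x$ are disjoint from $P_y$, so the last common vertex of the paths from the root to $x$ and to $y$ lies in $E$. That vertex has a leaf of $E$ below it, and so $\{x,y\}$ is not a cherry of the resulting tree.

Hence $\cS'$ has at least two extensions in $T(\cN)$. Distinct choices of $\cS$ give distinct trees $\cS'$, and every other tree in $T(\cN-y)$ has at least one extension. The inequality follows.
\end{proof}

The last lemma shows that, when Lemma~\ref{fibonacci} is unavailable, several leaves can be moved independently.

\begin{lemma}\label{dichotomy}
Let $\cN$ be a network on $X$, where $|X|\ge 2$. Then there are distinct leaves $x$ and $y$ for which one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item We have $|X|\ge 3$ and $|T(\cN)|\ge |T(\cN-y)|+|T(\cN-\{x,y\})|$.
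\item There is a set $Z\subseteq X-\{x,y\}$ such that $\{x,y\}$ is a common cherry of $T(\cN-Z)$ and $|T(\cN)|\ge 2^{|Z|}\,|T(\cN-Z)|$.
\end{enumerate}
Moreover, a pair $\{x,y\}$ as in {\rm (i)}, or a pair and a set $Z$ as in {\rm (ii)}, can be found in polynomial time.
\end{lemma}

\begin{proof}
The root dominates every leaf, so there is a lowest vertex $v$ with $|D(v)|\ge 2$. At least one descendant of $v$ is a twin vertex.

First suppose that some twin vertex $p$ is a descendant of $v$ and has $C(p)\neq D(v)$. Write $C(p)=\{x,y\}$, and let $u$ be the lowest common dominator of $x$ and $y$. A path from the root to $x$ through $v$ and $p$ contains $u$. By the choice of $v$, the vertex $u$ is not a proper descendant of $v$. So $u$ is an ancestor of $v$ and, by (\ref{between}), dominates $v$. Thus $D(u)$ contains $D(v)\cup\{x,y\}$, which has at least three elements, and Lemma~\ref{fibonacci} gives (i).

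Now suppose that $C(p)=D(v)$ for every twin vertex $p$ that is a descendant of $v$. Write $D(v)=\{x,y\}$, and let $Z=C(v)-\{x,y\}$. By Lemma~\ref{anchor}, $\{x,y\}$ is a common cherry of $T(\cN-Z)$. If a descendant $w$ of $v$ has $|C(w)|\ge 2$, then $w$ is an ancestor of a twin vertex, and therefore of $x$. Hence, by (\ref{between}),
\begin{equation}\label{private}
\text{every descendant $w$ of $v$ with $|C(w)|\ge 2$ is dominated by $v$.}
\end{equation}
For each $z\in Z$, choose a path $P_z$ from $v$ to $z$. As $z\notin D(v)$, we can also choose a path $R_z$ from the root to $z$ that avoids $v$. By (\ref{private}), every descendant of $v$ on $R_z$ has $z$ as its only descendant leaf.

Let $\cS\in T(\cN-Z)$, take the embedding of $\cS$ given by Lemma~\ref{anchor}, and let $I\subseteq Z$. Attach the leaves $z\in I$ one at a time along the paths $P_z$. During this process, every vertex of the embedding that is a descendant of $v$ in $\cN$ is also a descendant of $v$ in the embedding. So each leaf in $I$ is attached below $v$.

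Next attach the leaves $z\in Z-I$ one at a time along the paths $R_z$. When $z$ is attached, the embedding contains no vertex whose only descendant leaf is $z$. So $z$ is attached at a vertex that is not a descendant of $v$.

In the resulting tree, the smallest cluster containing $x$ and $y$ is $\{x,y\}\cup I$. Therefore $\cS$ has at least $2^{|Z|}$ extensions in $T(\cN)$, and (ii) holds. Lastly, the sets $C(w)$ and $D(w)$ can be computed by reachability tests, and they determine both the case and the required sets.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

We first describe the networks in the second part of the theorem. Let $k\ge 1$, and let $\cO$ be a tree with leaves $r_1,\ldots,r_k$ in which the indices of each cluster form an interval. Obtain $\cN_\cO$ from $\cO$ by adding the vertices $\rho$, $w$, $p_0,\ldots,p_{k-1}$, and the leaves $a,x_0,\ldots,x_k$. Writing $p_k$ for $x_k$, the new arcs are $(\rho,p_0)$, $(\rho,w)$, $(w,a)$, an arc from $w$ to the root of $\cO$, and
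$$(p_{i-1},x_{i-1}),\quad (p_{i-1},r_i),\quad (r_i,p_i)\qquad (1\le i\le k).$$
This is a binary network with root $\rho$ and reticulations $r_1,\ldots,r_k$.

Define $g(\cO)=2$ if $k=1$. Otherwise, define $g(\cO)=g(\cO_1)g(\cO_2)-1$, where $\cO_1$ and $\cO_2$ are the two maximal pendant subtrees of $\cO$, and $\cO_1$ contains $r_1$.

\begin{lemma}\label{examples}
We have $m(\cN_\cO)=k$ and $|T(\cN_\cO)|\le g(\cO)$.
\end{lemma}

\begin{proof}
An embedding on all of the leaves is determined by the set $I$ of indices $i$ for which it avoids $(p_{i-1},r_i)$. Let $\cT_I$ be its tree. Cut the sequence $0,1,\ldots,k$ into intervals that begin at $0$ and at the elements of $I$. Each interval $[i,j]$ gives a pendant caterpillar $(x_j,x_{j-1},\ldots,x_i)$ of $\cT_I$. The caterpillar of the first interval hangs from the root. The other side of the root consists of $a$ together with the restriction $\cO_I$ of $\cO$ to $\{r_i:i\in I\}$, in which each $r_i$ is replaced by the caterpillar of the interval beginning at $i$.

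If $\{r_i,r_{i+1}\}$ is a cherry of $\cO_I$, then $\cT_I=\cT_{I-\{i+1\}}$. Call $I$ {\em reduced} if $\cO_I$ has no cherry of this form; the empty set is reduced. Every displayed tree is then $\cT_I$ for some reduced set $I$. For $k=1$, both sets are reduced. For $k\ge2$, split $I$ into its parts $I_1$ and $I_2$ in $\cO_1$ and $\cO_2$. Then $I$ is reduced precisely if $I_1$ and $I_2$ are reduced, with one exception: $I_1$ consists of the last index of $\cO_1$ and $I_2$ consists of the first index of $\cO_2$. So there are $g(\cO)$ reduced sets.

If $i<j<l$, then $\cT_\emptyset$ has the triple $x_jx_l|x_i$, while $\cT_{\{l\}}$ has $x_ix_j|x_l$. If $i<j$, then $\cT_\emptyset$ has $x_ix_j|a$, while $\cT_{\{j\}}$ has $x_ja|x_i$. Thus no triple is common to all displayed trees, and so step $2$ is the only free step in any ordering of the $k+2$ leaves. By Lemma~\ref{ordering}, $m(\cN_\cO)=k$.
\end{proof}

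\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Lemma~\ref{basic}(iii). We prove the lower bound by induction on $|X|$. If $|X|=1$, then $m=0$ and $|T(\cN)|=1=F_2$. So let $|X|\ge 2$, and apply Lemma~\ref{dichotomy}.

Suppose that Lemma~\ref{dichotomy}(i) holds. By Lemma~\ref{basic}(i), we have $m(\cN-y)\ge m-1$ and $m(\cN-\{x,y\})\ge m-2$. The Fibonacci numbers are non-decreasing and so, by induction,
$$|T(\cN)|\ge |T(\cN-y)|+|T(\cN-\{x,y\})|\ge F_{m+1}+F_m=F_{m+2}.$$

Suppose that Lemma~\ref{dichotomy}(ii) holds, and let $\cN'=\cN-(Z\cup\{y\})$. By Lemma~\ref{basic}, we have $|T(\cN-Z)|=|T(\cN')|$ and $m\le m(\cN')+|Z|$. Since $2F_j\ge F_{j+1}$ for all $j\ge 1$, induction gives
$$|T(\cN)|\ge 2^{|Z|}F_{m(\cN')+2}\ge F_{m(\cN')+|Z|+2}\ge F_{m+2}.$$
This proves the lower bound.

For the second part, use Lemma~\ref{examples}. If $\cO$ is split as evenly as possible at every vertex, then $g(\cO)$ is $2$, $3$, $5$, $8$, and $63$ for $k=1$, $2$, $3$, $4$, and $8$, respectively. The first four values equal $F_{k+2}$, so the lower bound is attained. If $k=8j$, join $j$ copies of the tree for $k=8$ to obtain $g(\cO)\le 63^j$.
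\end{proof}

\section{Proof of Theorem~\ref{treechild}}\label{proof2}

A {\em tree path} is a path in which every vertex, except possibly the first, has in-degree one. A network is tree-child precisely if there is a tree path from each vertex to a leaf. The first vertex of a tree path dominates all of its vertices. Also, if a tree path and another path end at the same vertex, then one is a terminal subpath of the other.

For a leaf $z$, let $Q_z$ be the longest tree path ending at $z$, and let $z^*$ be its first vertex. Thus $z^*$ is the root or a reticulation, and every embedding that contains $z$ contains $Q_z$.

\begin{proof}[Proof of Theorem~\ref{treechild}]
We use induction on $|X|$, the case $|X|=1$ being trivial. Let $v$ be a lowest vertex with $|D(v)|\ge 2$. As $\cN$ is tree-child, every proper descendant of $v$ dominates exactly one leaf.

Call a leaf $z\in C(v)$ {\em direct} if $v$ lies on $Q_z$. Direct leaves are in $D(v)$. There is at least one of them, and there is at most one for each child of $v$. If $z\in C(v)$ is not direct, then $z^*$ is a reticulation and a proper descendant of $v$.

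Order $C(v)$ as $z_1,\ldots,z_q$ by listing the direct leaves first, then the other leaves of $D(v)$, and then the leaves of $C(v)-D(v)$. Within each of the last two groups, follow a topological ordering of the vertices $z^*$. We claim that
\begin{equation}\label{order}
\text{if $z_i$ is not direct and $z_i^*$ is an ancestor of $z_j$, then $i\le j$.}
\end{equation}
To see this, let $j\ne i$. The vertex $z_i^*$ dominates only $z_i$, so it does not lie on $Q_{z_j}$. It is therefore a proper ancestor of $z_j^*$, and $z_j$ is not direct. Moreover, if $z_j\in D(v)$, then, by (\ref{between}), $v$ dominates $z_i^*$ and so $z_i\in D(v)$. Hence $i<j$, proving (\ref{order}).

Put $x=z_1$, $y=z_2$, and $Z=\{z_3,\ldots,z_q\}$. Then $x$ is direct, $y\in D(v)$, and no leaf in $Z$ is direct. We next show that
\begin{equation}\label{double}
|T(\cN)|\ge 2^{|Z|}\,|T(\cN-Z)|.
\end{equation}
By Lemma~\ref{anchor}, every tree in $T(\cN-Z)$ has an embedding in which $v$ is a branch vertex. So it suffices to prove the following. If $i\ge 3$ and $E$ is an embedding on $X-\{z_i,\ldots,z_q\}$ in which $v$ is a branch vertex, then $z=z_i$ can be attached to $E$ in two different positions.

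By (\ref{order}), $z^*$ is not an ancestor of a leaf of $E$, so $Q_z$ is disjoint from $E$. Let $w$ be a parent of $z^*$, and take a tree path from $w$ to a leaf $\ell$. This is a terminal subpath of $Q_\ell$. Thus $\ell^*$ is a proper ancestor of $z^*$, and (\ref{order}) shows that $\ell\notin\{z_i,\ldots,z_q\}$. Hence $E$ contains this tree path. In particular, $z$ can be attached at every parent of $z^*$.

Assume that all parents of $z^*$ give the same position. Then they lie on a path $P$ of $E$ that contains no branch vertex and that begins and ends at parents of $z^*$. Let $w$ be the first vertex of $P$. The tree path from $w$ to a leaf $\ell$ lies in $E$, and so it begins with $P$. Thus $P$ is a tree path, and $w$ dominates every parent of $z^*$. It follows that $w$ dominates both $z$ and $\ell$, so $w$ is not a proper descendant of $v$.

However, some parent $w'$ of $z^*$ is a descendant of $v$. Comparing a path from $v$ to $w'$ with the tree path along $P$ from $w$ to $w'$, we see that $v$ lies on $P$. This is a contradiction, as $v$ is a branch vertex. Therefore (\ref{double}) holds.

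Now let $\cN'=\cN-(Z\cup\{y\})$. We check that each vertex $w$ of $\cN'$ has a tree path to a leaf of $\cN'$. If $w$ is a descendant of $v$, then it is an ancestor of $x$ and so, as $x$ is direct, it lies on $Q_x$. Otherwise, take a tree path from $w$ to a leaf of $\cN$. If this leaf is in $C(v)$, then the path contains $v$, and we can continue from $v$ along $Q_x$ instead. Hence $\cN'$ is tree-child. By Lemma~\ref{anchor}, $\{x,y\}$ is a common cherry of $T(\cN-Z)$. So (\ref{double}), Lemma~\ref{basic}, and induction give
$$|T(\cN)|\ge 2^{|Z|}\,|T(\cN')|\ge 2^{|Z|+m(\cN')}\ge 2^{m(\cN)}.$$

For sharpness, let $m\ge 1$, the case $m=0$ being trivial. The caterpillars $(x_1,\ldots,x_{m+2})$ and $(x_{m+2},\ldots,x_1)$ have no common triple. By Lemma~\ref{ordering}, they have hybridisation number $m$ and are displayed by a binary tree-child network $\cN$ with $m$ reticulations. This network has $m(\cN)=m$ and displays at most $2^m$ trees.
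\end{proof}

\begin{proof}[Proof of Corollary~\ref{two}]
If $\cN$ displays $\cP$, then $m(\cN)\ge m(\cP)$. So the lower bounds follow from Theorems~\ref{main} and~\ref{treechild}. The tree-child network in Lemma~\ref{ordering} has $|\cP|^{m(\cP)}$ choices of parents for its reticulations, which gives the upper bounds.
\end{proof}

The tree-child hypothesis cannot be dropped from Corollary~\ref{two}(ii). Consider the caterpillars $(x,y,c,d,b,a)$ and $(c,d,x,y,a,b)$. They have no common cherry when restricted to five or six leaves. They also differ on every four leaves, since they differ on each three of $x,y,c,d$ and on each three leaves that include $a$ and $b$. Thus at most one of steps $3,4,5,6$ of an ordering is free, and $h\ge 3$.

Both caterpillars are displayed by the binary network below, in which each non-leaf vertex is followed by its children:
\begin{gather*}
\rho: p_a,p_b;\qquad p_a: a,q_2;\qquad p_b: b,r_1;\qquad q_2: q_1,r_3;\qquad q_1: r_1,r_2;\\
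r_1: p_d;\qquad p_d: d,p_c;\qquad p_c: c,r_2;\qquad r_2: p_x;\qquad p_x: x,r_3;\qquad r_3: y.
\end{gather*}
If $(p_b,r_1)$ and $(q_1,r_2)$ are used, then both parents of $r_3$ give the same tree. So this network displays at most $7<2^h$ trees.

\section{Proof of Theorem~\ref{algorithm}}\label{proof3}

We use two known results. Fortune et al.~\cite{FHW} showed that, given $k$ pairs of vertices in an acyclic directed graph with $s$ vertices, one can decide in time $s^{O(k)}$ whether the pairs are joined by vertex-disjoint paths. Chitnis~\cite{Chi} showed that, assuming the Exponential Time Hypothesis, the corresponding problem for arc-disjoint paths cannot be solved in time $f(k)s^{o(k)}$ for any computable function $f$.

The first result has the following standard consequence.

\begin{lemma}\label{small}
Given a network $\cN$ with $s$ vertices and a tree $\cS$ on $q$ of its leaves, one can decide in time $s^{O(q)}$ whether $\cN$ displays $\cS$.
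\end{lemma}

\begin{proof}
For each non-leaf vertex of $\cS$, guess the corresponding branch vertex, and guess which of its children leads to which subtree. It remains to find $2q-2$ vertex-disjoint paths, from these children to the appropriate branch vertices and leaves. By acyclicity, any path from the root to the topmost branch vertex completes the embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
For (i), set $r=0$ and apply Lemma~\ref{dichotomy} repeatedly until one leaf remains. In case (i) of that lemma, delete $x$ and $y$, and add $2$ to $r$. This divides the number of displayed trees by at least $2$. In case (ii), delete $Z\cup\{y\}$, and add $|Z|$ to $r$. This divides the number of displayed trees by at least $2^{|Z|}$. Hence $t\ge 2^{r/2}$. By Lemma~\ref{basic}, $r\ge m$, and so $t\le (2n-3)^r$.

For (ii), we first find an ordering of cost $m$. A pair $\{x,y\}$ is a common cherry of $T(\cN)|Y$ precisely if there is no $z\in Y-\{x,y\}$ for which $\cN$ displays $xz|y$ or $yz|x$. By Lemma~\ref{small}, this can be tested in polynomial time. Build the ordering from its end. If the remaining leaves have a common cherry, remove one of its elements, which is safe by Lemma~\ref{basic}(ii). If not, try each remaining leaf, at a cost of one. Running this search with cost limits $0,1,2,\ldots$ finds a minimum-cost ordering $x_1,\ldots,x_n$ in time $s^{O(1+m)}$.

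We now compute the sets $\cP_i=T(\cN)|X_i$ in turn. With each $\cS\in\cP_i$, we store a set $W(\cS)\subseteq X_i$ such that no other tree in $\cP_i$ has the same restriction to $W(\cS)$. Initially this set is $\{x_1\}$. At a free step, each tree has one known extension, and its stored set is unchanged.

Suppose that step $i$ is not free. For each $\cS\in\cP_{i-1}$ and each vertex $u$ of $\cS$, let $\cT$ be obtained by inserting $x_i$ directly above $u$. Choose leaves $a$ and $b$ whose lowest common ancestor in $\cS$ is $u$, with $a=b=u$ if $u$ is a leaf. Unless $u$ is the root, also choose a leaf $c$ that is a descendant of the sibling of $u$. Let $W(\cT)$ consist of $W(\cS)$, $x_i$, and the chosen leaves.

If a tree in $\cP_i$ agrees with $\cT$ on $W(\cT)$, then its restriction to $X_{i-1}$ is $\cS$. Its restriction to $x_i$ and the chosen leaves then forces $x_i$ to be directly above $u$, so it equals $\cT$. Therefore $\cT\in\cP_i$ if and only if $\cN$ displays $\cT|W(\cT)$, and $W(\cT)$ has the required property.

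Every stored set has at most $4m+1$ elements, so each test takes time $s^{O(1+m)}$ by Lemma~\ref{small}. There are at most $2n^2t$ tests, and $t\le (2n-3)^m$. Thus the total time is $s^{O(1+m)}$. By Theorem~\ref{main}, $m=O(\log t)$, which completes the proof of (ii).

For (iii), we reduce from disjoint paths, following the idea of Kanj et al.~\cite{KNTX}. Take an instance of the arc-disjoint paths problem with $k$ pairs in an acyclic directed graph. Add a new arc into the first vertex of each pair and a new arc out of the second, and pass to the line digraph. This gives an equivalent vertex-disjoint instance in an acyclic directed graph $G$, with distinct sources $u_1,\ldots,u_k$ and distinct sinks $y_1,\ldots,y_k$.

Delete all vertices that lie on no path from some $u_i$ to some $y_j$. If a terminal is deleted, the answer is no. Replace the outgoing arcs of each vertex of out-degree greater than two with a binary out-tree. These changes preserve the answer.

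Let $\cT$ be a tree with $2k$ leaves and cherries $\{x_1,y_1\},\ldots,\{x_k,y_k\}$, where the $x_i$ are new. Form a network $\cN$ from $\cT$ and $G$ by redirecting the arc of $\cT$ into $y_i$ so that it enters $u_i$, for each $i$. If the required paths exist, then $\cN$ displays $\cT$.

Conversely, take an embedding of $\cT$, and let $B_i$ be the set of leaves below $u_i$ in it. If $B_i$ is non-empty, then $B_i\cup\{x_i\}$ is the smallest cluster properly containing $\{x_i\}$, and so $B_i=\{y_i\}$. Every $y_j$ belongs to some $B_i$, so $B_i=\{y_i\}$ for all $i$. The embedding therefore contains the required disjoint paths.

Since $\cN$ has $2k$ leaves, $m\le 2k$ and $t\le (4k)^{2k}$. Hence either running time in (iii) would allow us to list $T(\cN)$, and so solve the original instance, in time $f'(k)s^{o(k)}$ for some computable function $f'$. This contradicts the result of Chitnis.
\end{proof}

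\end{document}
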